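\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Exact sum rules for the spectroscopy of Kerr non-linear resonators with four-body interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum annealers built from Kerr parametric oscillators rely on a four-body interaction. Its strength $g$ can be smaller than both the cross-Kerr couplings and the linewidths, which makes it hard to infer from peak positions. We show that continuous-wave spectroscopy determines $g$ exactly, whether or not any peak is resolved. When resonator 1 is pumped and resonator 2 is weakly probed, the area under the pump-induced damping of resonator 2 is $\pi[g^2\av{n_1}+J_{12}^2\Var(n_1)]$. Here $J_{12}$ is the cross-Kerr coupling, and its contribution can be subtracted by using another resonator as a reference. With two pumps, a second sum rule gives $g$ together with its sign. Both rules hold for any number of levels and for arbitrary Kerr coefficients, cross-Kerr couplings, detunings, loss, dephasing, and coherent or parametric pump strengths. We bound the error caused by a finite frequency window. Under explicit conditions on the pumped resonators, we also prove that every $g\neq0$ produces a resolved avoided crossing, with gap $2|g|N$, when the pump photon number $N$ is large enough.
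\end{abstract}

\maketitle

\section{Introduction}

Quantum annealing searches for the ground state of an Ising Hamiltonian that encodes an optimization problem~\cite{KN}. One candidate for the hardware is the Kerr parametric oscillator (KPO), a Kerr non-linear resonator (KNR) whose two parametrically pumped states represent a spin~\cite{Goto,PuriA}. In the architecture of Lechner, Hauke, and Zoller~\cite{LHZ}, full connectivity is obtained from local four-body constraints, and several circuits have been designed to provide them~\cite{PuriB,Miyazaki,Kawakami}. The four-body coupling $g$ sets the energy of these constraints, so it has to be measured.

Matsuzaki, Mori, Yamaguchi, Kawakami, and Yamamoto~\cite{source} proposed a spectroscopic method for this purpose. They drive one KNR, probe a second, and record the population of an undriven one. They keep two levels of each KNR and compute the line positions from the lossless Hamiltonian. Their simulation shows six peaks when $g$ is the largest coupling. With a more realistic $g$, smaller than the cross-Kerr couplings, two main peaks remain. Such line positions determine $g$ only as far as the lines can be resolved and assigned.

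Kawakami \emph{et al.}~\cite{Kawakami} have since observed four-body correlations in the parity of four KPOs. They quote $|g|/2\pi\approx0.1$~MHz as a rough estimate from circuit parameters. A conference abstract announces methods to determine the coupling in that setup, without giving details~\cite{APS}. For spin systems, multi-body terms can be identified by fitting spectra or by time-dependent control~\cite{Bergamaschi,Zhukas}. General Lindblad generators can be reconstructed from many stationary correlators~\cite{Bairey}. Two-body couplings have recently been obtained from ratios of perturbative Stark and Kerr shifts~\cite{OBrien}. We are not aware of an exact formula that gives $g$ from unresolved spectra of lossy, strongly pumped KNRs.

Here, we derive two such formulas, Eqs.~\eqref{area} and \eqref{signed}, with error bounds for a finite frequency window. They require neither a two-level approximation nor an expansion in $g$, the cross-Kerr couplings, the damping, or the pump strength. Only the probe is weak. The first formula uses the same two tones as Ref.~\cite{source}. We also prove that two pumps turn an arbitrarily small $g$ into a resolved avoided crossing [Eq.~\eqref{doublet}].

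Our tools have a long history. Obtaining couplings from the moments of an unresolved line goes back to Van Vleck~\cite{VanVleck}. We use Mori's projection method~\cite{Mori}, and sum rules for the self-energy are familiar from the Hubbard model~\cite{Potthoff}. Spectral functions of driven lossy resonators were analyzed in Ref.~\cite{Scarlatella}. It is also well known that two classical pumps turn four-wave mixing into a beam splitter~\cite{Gao}. In our problem the pumped modes are themselves non-linear quantum systems, and their fluctuations act on the probe through couplings larger than $g$. We treat these fluctuations exactly.

Section~\ref{sec:H} defines the model. Section~\ref{sec:A} derives the sum rules, the error bounds, and the avoided crossing. Section~\ref{sec:R} considers realistic conditions, and Sec.~\ref{sec:C} concludes.

\section{Hamiltonian}\label{sec:H}

We use the model of Refs.~\cite{PuriB,source}, with $\hbar=1$. The frequencies of the rotating frame satisfy $\omega_1^{\rm rot}+\omega_2^{\rm rot}=\omega_3^{\rm rot}+\omega_4^{\rm rot}$, and
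\begin{align}
H={}&\sum_{j=1}^4\big(\delta_jn_j+K_ja_j^{\dagger2}a_j^2\big)+\sum_{i<j}J_{ij}n_in_j\nonumber\\
&+g\big(a_1^\dagger a_2^\dagger a_3a_4+{\rm h.c.}\big)+H_{\rm pump}+H_{\rm probe},\label{H}\\
H_{\rm pump}={}&\sum_{j=1,3}\big(\lambda_ja_j^\dagger+p_ja_j^{\dagger2}+{\rm h.c.}\big),\\
H_{\rm probe}={}&\sum_{k=2,4}\big(\epsilon_ka_k^\dagger e^{-i\Delta t}+{\rm h.c.}\big).
\end{align}
Here $n_j=a_j^\dagger a_j$, and $\delta_j=\omega_j-\omega_j^{\rm rot}$ is the detuning of the $j$-th KNR. The coefficients $K_j$ and $J_{ij}$ are the Kerr and cross-Kerr couplings, and $\lambda_j$ and $p_j$ are the coherent and parametric pump amplitudes. We impose no resonance condition on the frequencies $\omega_j$.

We keep $d\ge2$ levels of each KNR, where $d$ is arbitrary, so that all operators are finite matrices. The sum rules have the same form for every $d$. The setting of Ref.~\cite{source} has $d=2$ and $\lambda_3=p_1=p_3=\epsilon_4=0$.

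The state obeys a Lindblad equation with loss operators $\sqrt{\gamma_j}\,a_j$, where $\gamma_j>0$, and dephasing operators $\sqrt{\kappa_j}\,n_j$. We write $\Gamma_j=(\gamma_j+\kappa_j)/2$. KNRs 1 and 3 may have further Lindblad operators, such as thermal excitation. KNRs 2 and 4 are at zero temperature until Sec.~\ref{sec:R}.

The stationary state is unique (Appendix~\ref{app:stat}). Its linear response defines a $2\times2$ matrix $G(\Delta)$ by
\begin{equation}
\av{a_j}=\sum_{k=2,4}G_{jk}(\Delta)\,\epsilon_ke^{-i\Delta t}+o(\epsilon),\qquad j=2,4.
\end{equation}
This matrix is directly measurable. The scattering matrix between the lines attached to KNRs 2 and 4 has the elements $\delta_{jk}-i(\gamma_j^{\rm ex}\gamma_k^{\rm ex})^{1/2}G_{jk}$, where $\gamma_j^{\rm ex}$ are the external loss rates. Reflection measurements are already used to characterize KPOs~\cite{Yamaguchi}.

The diagonal elements can also be obtained from populations. Only the probe and the loss change $n_2+n_4$. For $\epsilon_4=0$, stationarity of $\av{n_2+n_4}$ therefore gives
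\begin{equation}
\gamma_2\av{n_2}+\gamma_4\av{n_4}=-2|\epsilon_2|^2\im G_{22}+o(\epsilon^2),
\end{equation}
and $\re G_{22}$ follows from the Kramers--Kronig relation. Thus the experiment of Ref.~\cite{source} yields $G_{22}$ if the population of KNR 2 is recorded as well.

\section{Analytical results}\label{sec:A}

\subsection{Exact response}

Without the probe, KNRs 2 and 4 stay in the vacuum $|0\rangle$, on which the four-body term vanishes. The stationary state is then $\rho\otimes|0\rangle\langle0|$, where $\cL\rho=0$ and $\cL$ is the Lindblad generator of KNRs 1 and 3 alone. In particular, $\rho$ does not depend on $g$, however strong the pumps are. In this section, $\av{\cdot}$ denotes the average in $\rho$.

The probe creates one photon, in the state $|1_2\rangle$ or $|1_4\rangle$. In this basis, its coupling to the pumped KNRs is
\begin{equation}
V=\begin{pmatrix}J_{12}n_1+J_{23}n_3&gB^\dagger\\ gB&J_{14}n_1+J_{34}n_3\end{pmatrix},\label{V}
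\end{equation}
where $B=a_1a_3^\dagger$. We set $\delta={\rm diag}(\delta_2,\delta_4)$ and $\Gamma={\rm diag}(\Gamma_2,\Gamma_4)$.

Let $\varrho$ be the state of all four KNRs in the frame of the probe. Each $X_j=\langle1_j|\varrho|0\rangle$ is an operator on KNRs 1 and 3. To first order in $\epsilon=(\epsilon_2,\epsilon_4)^T$, the pair $X=(X_2,X_4)^T$ obeys
\begin{equation}
\dot X=\cL X-i(\delta+V-i\Gamma-\Delta)X-i\epsilon\rho,
\end{equation}
where $V$ multiplies from the left. Since $\av{a_j}$ is given by $\Tr X_j$, the stationary solution yields
\begin{equation}
G(\Delta)=P^\dagger(\Delta-A)^{-1}P,\quad A=\delta+V-i\Gamma+i\cL,\label{G}
\end{equation}
with $P\epsilon=\epsilon\rho$ and $(P^\dagger X)_j=\Tr X_j$.

We now choose an inner product adapted to $A$. The pairs of the form $X=Y\rho$ make up a space that is invariant under $A$ (Appendix~\ref{app:stat}). On this space we define
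\begin{equation}
(Y\rho,Y'\rho)=\sum_{j=2,4}\av{Y_j^\dagger Y_j'}.
\end{equation}
This expression depends only on $Y\rho$ and $Y'\rho$, and it is positive definite. With this inner product, $V$ is Hermitian, $P$ is an isometry, and $P^\dagger$ is its adjoint. If $\cL^*$ is the generator in the Heisenberg picture, then
\begin{equation}
A^\dagger(Y\rho)=\big[(\delta+V+i\Gamma)Y-i\cL^*Y\big]\rho.\label{Adag}
\end{equation}

The Lindblad operators $L_l$ of $\cL$ satisfy the identity~\cite{Lindblad}
\begin{equation*}
\cL^*(Z^\dagger Z)-(\cL^*Z^\dagger)Z-Z^\dagger\cL^*Z=\sum_l[L_l,Z]^\dagger[L_l,Z]
\end{equation*}
for every operator $Z$. The first term has zero average, because $\rho$ is stationary. Hence $D=(A^\dagger-A)/2i$ satisfies
\begin{align}
(X,DX)=\sum_{j=2,4}\Big[&\Gamma_j\av{Y_j^\dagger Y_j}\nonumber\\
&+\frac12\sum_l\av{[L_l,Y_j]^\dagger[L_l,Y_j]}\Big].\label{D}
\end{align}
It follows that $D>0$, so all eigenvalues of $A$ lie in the open lower half-plane.

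\subsection{Sum rules}

With KNRs 1 and 3 empty, the inverse response is $\Delta-\delta+i\Gamma$. We define the self-energy as the change of the inverse response, and we denote its spectral density by $R$:
\begin{align}
\Sigma(\Delta)&=\Delta-\delta+i\Gamma-G(\Delta)^{-1},\label{Sigma}\\
R(\Delta)&=\frac{\Sigma(\Delta)^\dagger-\Sigma(\Delta)}{2\pi i}.
\end{align}
Both are computed from the data one frequency at a time. Physically, $\pi R$ is the damping that the pumps add to the probed KNRs.

Let $Q=1-PP^\dagger$ and $W=QVP$, and let $A_Q$ be $QAQ$ restricted to the range of $Q$. Stationarity gives $\cL P=0$, and trace preservation gives $P^\dagger\cL=0$. Moreover, $\delta$ and $\Gamma$ commute with $Q$. Therefore
\begin{equation*}
P^\dagger AP=\delta-i\Gamma+M,\quad QAP=W,\quad P^\dagger AQ=W^\dagger,
\end{equation*}
where $M=\av V$ is a $2\times2$ matrix of numbers. Block inversion of Eq.~\eqref{G} shows that $G$ is invertible and that
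\begin{equation}
\Sigma(z)=M+W^\dagger(z-A_Q)^{-1}W,\qquad\im z\ge0.\label{Schur}
\end{equation}
For real $\Delta$ and $F=(\Delta-A_Q)^{-1}$, we have $F^\dagger-F=2iF^\dagger DF$. Thus
\begin{equation}
R(\Delta)=\frac1\pi W^\dagger F^\dagger DFW\ge0.\label{Rpos}
\end{equation}

The function $\Sigma(z)-M$ is rational, its poles lie in the lower half-plane, and it equals $W^\dagger W/z+O(z^{-2})$ at infinity. Also, $W^\dagger W=\av{V^2}-\av V^2$. Contour integration now gives our basic result:
\begin{gather}
\Sigma(z)=\av V+\int_{-\infty}^\infty\frac{R(x)\,dx}{z-x},\qquad\im z>0,\label{rule1}\\
S\equiv\int_{-\infty}^\infty R(x)\,dx=\av{V^2}-\av V^2.\label{rule2}
\end{gather}
The shape of $R$ depends on the full dynamics of the pumped KNRs. The matrices $M$ and $S$, however, depend only on the couplings in Eq.~\eqref{V} and on a few equal-time moments of $\rho$.

\subsection{One pump}

First, we consider the configuration of Ref.~\cite{source}, in which KNR 3 is undriven and at zero temperature. The pump on KNR 1 is arbitrary, and we write $\bar n=\av{n_1}>0$. The phase symmetry generated by $n_3-n_4$ makes $G$ diagonal, so each $\Sigma_{jj}$ requires only one reflection spectrum.

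Since KNR 3 is empty, $\av B=\av{BB^\dagger}=0$ and $\av{B^\dagger B}=\bar n$. Equation~\eqref{rule2} becomes
\begin{align}
S_{22}&=\frac1\pi\int_{-\infty}^\infty\Big[\im\frac1{G_{22}(\Delta)}-\Gamma_2\Big]d\Delta\nonumber\\
&=g^2\bar n+J_{12}^2\Var(n_1).\label{area}
\end{align}
For $d=2$ and small damping, the poles of $G_{22}$ are the transitions studied in Ref.~\cite{source}. Equation~\eqref{area} remains exact when they merge into a single line, and when the pump populates many levels.

The cross-Kerr term can be removed by probing KNR 4. A photon there cannot be converted while KNR 3 is empty, so it senses only the fluctuations of $n_1$. Indeed, Eqs.~\eqref{rule1} and \eqref{rule2} give
\begin{equation}
M_{22}=J_{12}\bar n,\quad M_{44}=J_{14}\bar n,\quad S_{44}=J_{14}^2\Var(n_1).
\end{equation}
For $J_{14}\ne0$, we obtain
\begin{equation}
g^2=\frac1{\bar n}\Big[S_{22}-\Big(\frac{M_{22}}{M_{44}}\Big)^2S_{44}\Big].\label{gsq}
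\end{equation}
The photon number $\bar n$ can be measured from the power emitted by KNR 1. For $d=2$ even this is unnecessary, because $\Var(n_1)=\bar n(1-\bar n)$ implies $\bar n=M_{44}^2/(M_{44}^2+S_{44})$. In the model of Ref.~\cite{source}, the spectra of KNRs 2 and 4 thus determine $|g|$ in closed form.

\subsection{Two pumps}

Second, we pump KNRs 1 and 3 so that $\av B\neq0$. The off-diagonal element of Eq.~\eqref{Sigma} is $\Sigma_{42}=G_{42}/\det G$. Equation~\eqref{rule1} then gives
\begin{equation}
g=\frac{M_{42}}{\av{a_1a_3^\dagger}},\qquad M_{42}=\lim_{|\Delta|\to\infty}\frac{G_{42}(\Delta)}{\det G(\Delta)}.\label{signed}
\end{equation}
No Kerr coefficient, cross-Kerr coupling, detuning, or linewidth appears in this formula, and nothing has to be subtracted. It is linear in $g$, so it gives the sign of $g$ relative to the phase references of the four lines. The factor $\av{a_1a_3^\dagger}$ is measured by correlating the outputs of the two pumped KNRs.

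The condition $\av B\neq0$ is easy to meet. For coherent pumps with loss and dephasing, the equations of motion give, to lowest order,
\begin{equation*}
\av B=\frac{\lambda_1\lambda_3^*}{(\delta_1-i\Gamma_1)(\delta_3+i\Gamma_3)}+O(\lambda^4).
\end{equation*}
Since $\av B$ is a rational function of a common scale factor of the two pumps, it vanishes for only finitely many values of that factor.

\subsection{Finite frequency window}

Suppose that data are available only for $|\Delta-c|\le\Omega$. The spectral weight that is missed is
\begin{equation}
\tau_j=\int_{|x-c|>\Omega}R_{jj}(x)\,dx,\qquad0\le\tau_j\le S_{jj}.
\end{equation}
To bound it, we use the following inequality, which is proved in Appendix~\ref{app:tail}. Let $A$ be any matrix with $D=(A^\dagger-A)/2i>0$, let $v$ be a vector, and let $\mu_v(x)=-\pi^{-1}\im(v,(x-A)^{-1}v)$. Then, for real $c$ and $y>0$,
\begin{equation}
\int_{|x-c|\ge y}\mu_v(x)\,dx\le\frac{4(v,Dv)}{y}+\frac{2\|(A^\dagger-c)v\|^2}{y^2}.\label{tail}
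\end{equation}
We apply it to $A_Q$ and to the column $v_j$ of $W=(V-M)P$ with index $j$. Since $Q$ does not increase norms,
\begin{equation}
\tau_j\le\frac{4T_j}{\Omega}+\frac{2\Lambda_j^2}{\Omega^2},\label{tau}
\end{equation}
where $T_j=(v_j,Dv_j)$ and $\Lambda_j=\|(A^\dagger-c)v_j\|$. By Eqs.~\eqref{Adag} and \eqref{D}, $T_j$ and $\Lambda_j^2$ are averages of explicit polynomials in the pump operators.

With one pump, let $g_\Omega^2$ be the value obtained from Eq.~\eqref{area} by integrating over the window only. Then
\begin{equation}
g_\Omega^2\le g^2\le g_\Omega^2+\tau_2/\bar n.\label{bracket}
\end{equation}
Once $\bar n$ and $J_{12}^2\Var(n_1)$ are known, every window therefore gives a lower bound on $g^2$, with an error $O(\Omega^{-1})$.

With two pumps, the limit in Eq.~\eqref{signed} can be replaced by a weighted average over the window. We shift the origin of $\Delta$ so that $c=0$, and we define
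\begin{equation}
M^\Omega=\int_{-\Omega}^{\Omega}\Big[m(x)\frac{\Sigma(x)+\Sigma(x)^\dagger}{2}+\frac{2x}{\Omega^2}R(x)\Big]dx,\label{MO}
\end{equation}
where $m(x)=2\sqrt{\Omega^2-x^2}/\pi\Omega^2$. This weight has unit integral. Its principal-value transform $\phi(x)={\rm P}\!\int m(x')\,dx'/(x-x')$ is
\begin{equation*}
\phi(x)=\frac2{\Omega^2}\times\begin{cases}x,&|x|\le\Omega,\\ x-{\rm sgn}(x)\sqrt{x^2-\Omega^2},&|x|>\Omega,\end{cases}
\end{equation*}
so $|\phi|\le2/\Omega$. By Eq.~\eqref{rule1}, the first term of Eq.~\eqref{MO} equals $M-\int\phi R\,dx$. The second term cancels the part of this integral that lies inside the window. Hence
\begin{equation}
M^\Omega-M=-\int_{|x|>\Omega}\phi(x)R(x)\,dx.
\end{equation}
Equation~\eqref{Rpos} implies $|R_{42}|^2\le R_{22}R_{44}$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\left|\frac{M^\Omega_{42}}{\av{a_1a_3^\dagger}}-g\right|\le\frac{2\sqrt{\tau_2\tau_4}}{\Omega\,|\av{a_1a_3^\dagger}|}=O(\Omega^{-2}).\label{err}
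\end{equation}
Likewise, $|M_{jj}^\Omega-M_{jj}|\le2\tau_j/\Omega$, which controls the shifts in Eq.~\eqref{gsq}.

\subsection{Avoided crossing for arbitrarily small $g$}

A two-body coupling is usually recognized by an avoided crossing. We now show that the four-body coupling produces one as well, however small it is compared with the linewidths and the cross-Kerr couplings.

In this subsection, KNRs 1 and 3 are subject to photon loss only. We assume that $K_1K_3>0$, that each of $\delta_1$, $\delta_3$, and $J_{13}$ vanishes or has the sign of $K_1$, and that
\begin{equation}
|J_{13}|(\gamma_1+\gamma_3)\le2\sqrt{\gamma_1\gamma_3K_1K_3}.\label{cond}
\end{equation}
For identical KNRs, the last condition is $|J_{13}|\le|K_1|$. Given $N>4$, we set $p_j=0$ and
\begin{equation}
\lambda_j=-\big[\delta_j-i\gamma_j/2+(2K_j+J_{13})N\big]\sqrt N\label{lam}
\end{equation}
for $j=1,3$. We take $d$ sufficiently large for these parameters.

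Let $V_0$ be the matrix obtained from Eq.~\eqref{V} by replacing $n_1$, $n_3$, and $B$ with $N$. Appendix~\ref{app:pump} shows, without linearizing the dynamics, that every unit vector $u\in\mathbb C^2$ satisfies
\begin{equation}
\|(V-V_0)Pu\|\le\beta\equiv2(J+|g|)\sqrt{rN}.\label{beta}
\end{equation}
Here $J=\max(|J_{12}|,|J_{23}|,|J_{14}|,|J_{34}|)$ and $r=(\gamma_1K_1+\gamma_3K_3)^2/(\gamma_1\gamma_3K_1K_3)$.

The matrix $\delta+V_0$ has orthonormal eigenvectors $u_\pm$ with eigenvalues
\begin{equation}
E_\pm=\frac{\nu_2+\nu_4}{2}\pm\sqrt{\frac{(\nu_2-\nu_4)^2}{4}+g^2N^2},
\end{equation}
where $\nu_2=\delta_2+(J_{12}+J_{23})N$ and $\nu_4=\delta_4+(J_{14}+J_{34})N$. We have $\delta_2-\delta_4=\omega_1+\omega_2-\omega_3-\omega_4-\delta_1+\delta_3$. Therefore $\nu_2-\nu_4$ can be swept through zero by tuning the pumps, while $\delta_1$ and $\delta_3$ keep the required sign.

Consider the absorption spectrum $I(\Delta)=-\pi^{-1}\im(G_{22}+G_{44})$. By Eq.~\eqref{G}, it is the sum of the two densities $\mu_v$ with $v=Pu_\pm$. Each is non-negative and has unit area. Let $\bar\Gamma=\max(\Gamma_2,\Gamma_4)$. Equations~\eqref{Adag}, \eqref{D}, and \eqref{beta} give $(v,Dv)\le\bar\Gamma$ and $\|(A^\dagger-E_\pm)v\|\le\beta+\bar\Gamma$. From Eq.~\eqref{tail}, we obtain, for both signs and every $y>0$,
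\begin{equation}
\int_{E_\pm-y}^{E_\pm+y}I(\Delta)\,d\Delta\ge1-\frac{4\bar\Gamma}{y}-\frac{2(\beta+\bar\Gamma)^2}{y^2}.\label{doublet}
\end{equation}

For $g\neq0$, take $y=|g|N^{3/4}$. The two intervals are disjoint, and the right-hand side is $1-O(N^{-1/2})$, uniformly in the detunings. Since the total area of $I$ is 2, almost all absorption lies in two lines whose widths become negligible compared with their separation. These lines follow an avoided crossing with minimum gap $2|g|N$. For comparison, the splitting caused by $g$ in Ref.~\cite{source} is $2|g|$.

\section{Realistic conditions}\label{sec:R}

First, we evaluate our bound for the second parameter set of Ref.~\cite{source}, for which the six-peak pattern is lost. It has $d=2$, $g=0.05$~MHz, $J_{12}=-0.10$~MHz, $2\lambda_1=0.09$~MHz, and $\gamma_j=0.006$~MHz. In our notation, $\delta_1=0.34$~MHz and $\delta_2=0.45$~MHz. We find $\bar n\simeq0.0169$ and $g^2\bar n\simeq4.23\times10^{-5}$~MHz$^2$, which is about one fifth of $S_{22}$.

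For $c=\delta_2$ and $\Omega=10$~MHz, Appendix~\ref{app:ex} gives $\tau_2<1.6\times10^{-6}$~MHz$^2$. By Eq.~\eqref{bracket}, the finite window then changes the inferred $|g|$ by less than $2\%$, when $\bar n$ and $J_{12}$ are known.

Next, we consider measurement errors. If $\Sigma$ is known within $\eta$ in operator norm throughout the window, then $M^\Omega$ changes by at most $(1+2/\pi)\eta$. The measured area changes by at most $2\Omega\eta/\pi$. A small error $dG$ produces $d\Sigma=G^{-1}(dG)G^{-1}$, so points far from resonance need longer averaging. In practice this limits $\Omega$ and favors the faster convergence of Eq.~\eqref{err}.

Finally, we allow KNRs 2 and 4 to contain photons. Let all four KNRs have arbitrary local pumps and local Lindblad operators in addition to loss. Denote the generator without the probe by $\cL_{\rm tot}$, and its stationary state by $\varrho$. Linear response gives
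\begin{equation}
G_{42}=\Tr\big\{a_4(\Delta-i\cL_{\rm tot})^{-1}[a_2^\dagger,\varrho]\big\}.
\end{equation}
We expand in $1/\Delta$. The first coefficient is $\av{[a_4,a_2^\dagger]}=0$. The second is $\av{[[a_4,H],a_2^\dagger]}$, because the local terms acting on $a_4$ commute with $a_2^\dagger$. Thus, with averages in $\varrho$,
\begin{equation}
\lim_{|\Delta|\to\infty}\Delta^2G_{42}=g\av{a_1a_3^\dagger c_2c_4}+J_{24}\av{a_2^\dagger a_4},\label{general}
\end{equation}
where $c_j=[a_j,a_j^\dagger]$ equals 1 except on the highest retained level.

The extra term due to thermal photons is at most $|J_{24}|\sqrt{\av{n_2}\av{n_4}}$. Moreover, $g$ and $J_{24}$ are real. The single complex equation \eqref{general} therefore determines both whenever the two correlators are linearly independent over the real numbers. This also applies when all four KNRs operate as KPOs with local fields. We have not proved a finite-window bound for this general case.

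\section{Conclusion}\label{sec:C}

We have shown that continuous-wave spectra determine the four-body coupling of Kerr non-linear resonators exactly. One pump gives $g^2$ from an area, and two pumps give the signed $g$ from a weighted average. The lines need not be resolved, the pumps may be arbitrarily strong, and the error from a finite window is bounded explicitly. We have also proved that strong coherent pumps produce a resolved avoided crossing for every nonzero $g$, under the conditions stated for the pumped resonators.

All results are analytical and refer to the model \eqref{H} with Markovian noise, which must be valid across the measured window. The constants in Eq.~\eqref{doublet} are conservative. They guarantee resolution only when $N$ is much larger than both $\bar\Gamma/|g|$ and $r(1+J/|g|)^2$, which may be beyond a given device. The sum rules have no such requirement.

\appendix

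\section{Stationary states}\label{app:stat}

Let $\rho$ be a stationary state of a Lindblad generator $\cL$ with Hamiltonian $h$ and operators $L_l$. Let $\Pi$ project onto the kernel of $\rho$, and put $h_{\rm eff}=h-\frac i2\sum_lL_l^\dagger L_l$. The equation $\Pi(\cL\rho)\Pi=0$ reads $\sum_l\Pi L_l\rho L_l^\dagger\Pi=0$, so $\Pi L_l\rho=0$. Then $\Pi\cL\rho=0$ gives $\Pi h_{\rm eff}\rho=0$. Hence the support of $\rho$ is invariant under $h_{\rm eff}$ and all $L_l$.

An operator has the form $Y\rho$ if and only if it vanishes on the kernel of $\rho$. The adjoints of the two relations above give $\cL(Y\rho)\Pi=0$. This proves the invariance used in Sec.~\ref{sec:A}.

Uniqueness follows from a standard argument (see also Ref.~\cite{Schirmer}). Suppose that there are two different stationary states. The positive and negative parts of their difference are stationary, because the evolution preserves positivity and trace, and this decomposition is the unique one of minimal trace. Their supports are orthogonal, and each is invariant under the commuting nilpotent operators $a_j$. Each support therefore contains the vacuum, which is a contradiction.

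Since the evolution is bounded, the eigenvalue zero has no Jordan block and is simple. The generator is thus invertible on traceless operators. This justifies the expansion of the stationary state in the probe amplitude.

\section{Proof of Eq.~\eqref{tail}}\label{app:tail}

We may set $c=0$. The argument leading to Eqs.~\eqref{Rpos}--\eqref{rule2} shows that $\mu_v\ge0$, that $\int\mu_v\,dx=\|v\|^2$, and that
\begin{equation*}
(v,(z-A)^{-1}v)=\int\frac{\mu_v(x)\,dx}{z-x},\qquad\im z>0.
\end{equation*}
Put $u=y(y-iA^\dagger)^{-1}v$ and $q=v-u$. Evaluating this representation at $z=iy$ gives
\begin{equation}
\Theta\equiv\int\frac{x^2\mu_v(x)}{x^2+y^2}\,dx=\re(v,q).
\end{equation}
The Hermitian part of $-iA^\dagger$ is $D$, and $yq=-iA^\dagger u$. Therefore
\begin{align}
\Theta&=\|q\|^2+\frac{(u,Du)}{y}\nonumber\\
&\le\|q\|^2+\frac{2(v,Dv)+2(q,Dq)}{y}.
\end{align}
We also have $(y-iA^\dagger)q=-iA^\dagger v$. Taking the real part of its inner product with $q$ gives $y\|q\|^2+(q,Dq)\le\|q\|\,\|A^\dagger v\|$. It follows that
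\begin{align}
\Theta&\le\frac{2(v,Dv)}{y}+\frac{2\|q\|\,\|A^\dagger v\|}{y}-\|q\|^2\nonumber\\
&\le\frac{2(v,Dv)}{y}+\frac{\|A^\dagger v\|^2}{y^2}.
\end{align}
For $|x|\ge y$, we have $x^2/(x^2+y^2)\ge1/2$. The weight in this region is therefore at most $2\Theta$, which proves Eq.~\eqref{tail}.

\section{Fluctuations of the pumped resonators}\label{app:pump}

We prove Eq.~\eqref{beta}. In this appendix, $(j,k)$ is $(1,3)$ or $(3,1)$, $h$ is the Hamiltonian of KNRs 1 and 3, and $\|Z\|=\av{Z^\dagger Z}^{1/2}$. We write $b_j=a_j-\sqrt N$ and $s_j=n_j-N$.

\subsection{Effect of the cutoff}

Let $\pi_m$ be the stationary probability that $n_j=m$. The probability currents between the levels $m-1$ and $m$ must balance. Bounding the coherence between these levels by the Cauchy--Schwarz inequality gives
\begin{equation*}
\gamma_jm\pi_m\le2|\lambda_j|\sqrt{m\pi_m\pi_{m-1}}.
\end{equation*}
Hence $\pi_m\le(2|\lambda_j|/\gamma_j)^{2m}/m!$, uniformly in $d$. Related bounds for a single KNR are given in Ref.~\cite{Kuo}.

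The truncated operators obey $[a_j,a_j^\dagger]=1-d\,|d-1\rangle\langle d-1|$. Below, the last term contributes only operators that involve the top few levels and have norms polynomial in $d$. Their averages tend to zero as $d\to\infty$, and we denote them by $o(1)$.

\subsection{A stationary identity}

Define $F_j=[a_j,h]-i\gamma_ja_j/2$. Then $\cL^*a_j=-iF_j$ and
\begin{equation*}
\cL^*h=-\sum_j\frac{\gamma_j}{2}\big(a_j^\dagger F_j+F_j^\dagger a_j\big).
\end{equation*}
Both have zero average in $\rho$. Combining these two facts gives
\begin{equation}
\sum_j\gamma_j\re\av{b_j^\dagger F_j}=0.\label{vir}
\end{equation}
With the pump amplitudes \eqref{lam}, and up to cutoff terms,
\begin{align}
F_j={}&(\delta_j-i\gamma_j/2)b_j+2K_j(n_ja_j-N^{3/2})\nonumber\\
&+J_{13}(n_ka_j-N^{3/2}).
\end{align}
Expanding both sides in normal order verifies that
\begin{align*}
b_j^\dagger(n_ja_j-N^{3/2})+{\rm h.c.}&=b_j^\dagger(n_j+N)b_j+s_j^2-n_j,\\
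b_j^\dagger(n_ka_j-N^{3/2})+{\rm h.c.}&=b_j^\dagger(n_k+N)b_j+s_1s_3.
\end{align*}
Equation~\eqref{vir} therefore becomes
\begin{multline}
\sum_j\gamma_j\big[\av{b_j^\dagger O_jb_j}+K_j\av{s_j^2}\big]+\frac{J_{13}(\gamma_1+\gamma_3)}{2}\av{s_1s_3}\\
=\sum_j\gamma_jK_j\av{n_j}+o(1),\label{ident}
\end{multline}
where $O_j=\delta_j+K_j(n_j+N)+J_{13}(n_k+N)/2$.

\subsection{Moment bounds}

Define the weights $\theta_j=\gamma_jK_j/(\gamma_1K_1+\gamma_3K_3)$. They satisfy $\theta_1+\theta_3=1$ and $\theta_1^{-1}+\theta_3^{-1}=r\ge4$. Put $\sigma^2=\sum_j\theta_j\|s_j\|^2$, and divide Eq.~\eqref{ident} by $\gamma_1K_1+\gamma_3K_3$.

Our sign assumptions give $O_j/K_j\ge N$. By Eq.~\eqref{cond}, the term containing $s_1s_3$ is at least $-\sigma^2/2$. Also, $\sum_j\theta_j\av{n_j}\le N+\sigma$. We obtain
\begin{equation}
N\sum_j\theta_j\|b_j\|^2+\frac{\sigma^2}{2}\le N+\sigma+o(1).
\end{equation}
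This implies $\sigma\le1+\sqrt{1+2N}+o(1)$ and $N\sum_j\theta_j\|b_j\|^2\le N+\frac12+o(1)$. For $N>4$ and sufficiently large $d$, we thus have $\sigma\le2\sqrt N$ and $\sum_j\theta_j\|b_j\|^2\le9/8$. The Cauchy--Schwarz inequality gives
\begin{equation}
\|s_1\|+\|s_3\|\le2\sqrt{rN},\qquad\|b_1-b_3\|^2\le\frac{9r}{8}.\label{sb}
\end{equation}
In particular, $\av{s_1s_3}\le rN$. Since $r\ge4$ and $N>4$, we also have $\av{n_j}\le N+2\sqrt{rN}\le3rN/4$.

Next, we use $B^\dagger B\le n_1(n_3+1)$ and
\begin{equation*}
B+B^\dagger=n_1+n_3-(b_1-b_3)^\dagger(b_1-b_3).
\end{equation*}
These relations give
\begin{equation}
\|B-N\|^2\le\av{s_1s_3}+N\|b_1-b_3\|^2+\av{n_1}\le3rN.
\end{equation}
Exchanging the indices 1 and 3 gives the same bound for $B^\dagger-N$. The off-diagonal part of $V-V_0$ therefore contributes at most $|g|\sqrt{3rN}$ to $\|(V-V_0)Pu\|$. By Eq.~\eqref{sb}, the diagonal part contributes at most $2J\sqrt{rN}$. Their sum is at most $\beta$.

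\section{Constants for Sec.~\ref{sec:R}}\label{app:ex}

We take $d=2$, $\gamma_j=\gamma$, $\kappa_j=0$, and a single pump with real $\lambda_1$. The resonance condition of Ref.~\cite{source} reads $\delta_1+\delta_2+J_{12}=\delta_3+\delta_4+J_{34}$ in our notation. The stationary population is
\begin{equation}
\bar n=\frac{\lambda_1^2}{\delta_1^2+\gamma^2/4+2\lambda_1^2}.
\end{equation}
We have $v_2=Y\rho$ with $Y=(J_{12}(n_1-\bar n),\,gB)^T$. Equation~\eqref{D} gives
\begin{equation}
T_2=\gamma\bar n\big[J_{12}^2(1-\bar n/2)+g^2\big].
\end{equation}
Equation~\eqref{Adag} gives $(A^\dagger-\delta_2)v_2=Z\rho$, where
\begin{align}
Z_2={}&\big[J_{12}^2(1-\bar n)+g^2\big]n_1+\tfrac i2\gamma J_{12}(3n_1-\bar n)\nonumber\\
&+J_{12}\lambda_1(a_1-a_1^\dagger),\\
Z_4={}&g\big[J_{12}(2-\bar n)+\tfrac{3i}2\gamma\big]B+g\lambda_1(2n_1-1)a_3^\dagger.
\end{align}
In the norm of Appendix~\ref{app:pump}, we have $\|n_1\|=\|B\|=\sqrt{\bar n}$ and $\|3n_1-\bar n\|\le3\sqrt{\bar n}$. The operators $a_1-a_1^\dagger$ and $(2n_1-1)a_3^\dagger$ have norm 1.

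For the parameters of Sec.~\ref{sec:R}, the triangle inequality gives $\|Z_2\|<6.3\times10^{-3}$~MHz$^2$ and $\|Z_4\|<3.6\times10^{-3}$~MHz$^2$. Hence $\Lambda_2^2<5.3\times10^{-5}$~MHz$^4$, while $T_2<1.3\times10^{-6}$~MHz$^3$. With $\Omega=10$~MHz, Eq.~\eqref{tau} yields $\tau_2<1.6\times10^{-6}$~MHz$^2$.

\begin{thebibliography}{99}
\bibitem{KN} T. Kadowaki and H. Nishimori, Phys. Rev. E \textbf{58}, 5355 (1998).
\bibitem{Goto} H. Goto, Sci. Rep. \textbf{6}, 21686 (2016).
\bibitem{PuriA} S. Puri, S. Boutin, and A. Blais, npj Quantum Inf. \textbf{3}, 18 (2017).
\bibitem{LHZ} W. Lechner, P. Hauke, and P. Zoller, Sci. Adv. \textbf{1}, e1500838 (2015).
\bibitem{PuriB} S. Puri, C. K. Andersen, A. L. Grimsmo, and A. Blais, Nat. Commun. \textbf{8}, 15785 (2017).
\bibitem{Miyazaki} R. Miyazaki and T. Yamamoto, Four-body coupler for superconducting qubits based on Josephson parametric oscillators, arXiv:2501.03578.
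\bibitem{Kawakami} Y. Kawakami \emph{et al.}, Four-body interactions in Kerr parametric oscillator circuits, arXiv:2512.00446.
\bibitem{source} Y. Matsuzaki, Y. Mori, A. Yamaguchi, Y. Kawakami, and T. Yamamoto, Theoretical study of the spectroscopic measurements of Kerr non-linear resonators with four-body interaction, arXiv:2501.04981.
\bibitem{APS} Y. Kawakami \emph{et al.}, APS Global Physics Summit 2026, session MAR-Z07, abstract 5.
\bibitem{Bergamaschi} T. R. Bergamaschi \emph{et al.}, Distinguishing multi-spin interactions from lower-order effects, arXiv:2111.12717.
\bibitem{Zhukas} L. A. Zhukas, Q. Wang, O. Katz, C. Monroe, and I. Marvian, Observation of the symmetry-protected signature of 3-body interactions, arXiv:2408.10475.
\bibitem{Bairey} E. Bairey, C. Guo, D. Poletti, N. H. Lindner, and I. Arad, New J. Phys. \textbf{22}, 032001 (2020).
\bibitem{OBrien} K. O'Brien \emph{et al.}, In-situ characterization of light-matter coupling in multimode circuit-QED systems, arXiv:2603.05583.
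\bibitem{VanVleck} J. H. Van Vleck, Phys. Rev. \textbf{74}, 1168 (1948).
\bibitem{Mori} H. Mori, Prog. Theor. Phys. \textbf{33}, 423 (1965).
\bibitem{Potthoff} M. Potthoff, T. Wegner, and W. Nolting, Phys. Rev. B \textbf{55}, 16132 (1997).
\bibitem{Scarlatella} O. Scarlatella, A. A. Clerk, and M. Schir\`o, Spectral functions and negative density of states of a driven-dissipative nonlinear quantum resonator, arXiv:1811.03518.
\bibitem{Gao} Y. Y. Gao \emph{et al.}, Phys. Rev. X \textbf{8}, 021073 (2018).
\bibitem{Yamaguchi} A. Yamaguchi \emph{et al.}, New J. Phys. \textbf{26}, 043019 (2024).
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).
\bibitem{Schirmer} S. G. Schirmer and X. Wang, Phys. Rev. A \textbf{81}, 062306 (2010).
\bibitem{Kuo} E.-J. Kuo, A. Motamedi, M. Hafezi, and S. Mehraban, The computational complexity of bosonic Lindbladian fixed points, arXiv:2611.25519.
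\end{thebibliography}

\end{document}
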